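\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\Pf}{{\mathcal P}_{\rm fin}}
\newcommand{\Pinf}{{\mathcal P}_{\infty}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Purifiability of quantum processes is undecidable]
{Purifiability of quantum processes with indefinite causal order is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a process matrix connecting finitely many parties with finite-dimensional inputs and outputs.
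The purification postulate of Ara\'ujo, Feix, Navascu\'es and Brukner accepts $W$ as physical
only if it is a part of a unitary process.
For two parties this is known to be equivalent to causal separability, a semidefinite condition.
We show that there is no effective criterion in general.
To every unital channel $\Phi$ on $m\times m$ matrices we assign a ten-party process
which is purifiable if and only if $\Phi$ factorizes through a finite-dimensional tracial algebra.
The main result states that, for ten parties and certain fixed dimensions,
no algorithm decides whether a rational process matrix is purifiable.
This remains true if limits of purifiable processes, or infinite-dimensional purifications, are admitted.
Moreover, the set of purifiable processes is neither closed nor semialgebraic.
The construction rests on a rigidity property of the Lagarias--Shor counterexample to Keller's cube-tiling conjecture.
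\end{abstract}

\maketitle

\section{Introduction}
In the framework of Oreshkov, Costa and Brukner \cite{OCB},
each of several parties receives a quantum system, acts on it and sends a system out,
and no causal order between the parties is assumed.
The connections between them are described by a process matrix, subject only to the requirement that all probabilities are well defined.
A central problem of the subject is to separate the physical processes from artefacts of the definition; see the survey \cite{Survey}.

Ara\'ujo, Feix, Navascu\'es and Brukner \cite{AFNB} proposed to do this by means of reversibility.
Their purification postulate requires that a physical process can be obtained from a unitary one
by fixing a state in the global past and discarding the global future.
This leads to the problem of recognizing the purifiable processes, which is called difficult in \cite{AFNB} and is not solved there.
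We prove that this problem is algorithmically unsolvable.

The known results concern special classes.
Causally ordered processes, their mixtures and the quantum switch are purifiable \cite{AFNB}.
Barrett, Lorenz and Oreshkov \cite{BLO} and Yokojima, Quintino, Soeda and Murao \cite{YQSM}
described the unitary processes with two parties.
It follows that a bipartite process is purifiable precisely when it is causally separable, which is a semidefinite condition.
This description fails for three parties,
since all deterministic classical processes are purifiable \cite{AGB} and some of them violate causal inequalities \cite{BW}.
Every purifiable tripartite process has a realization on time-delocalized subsystems \cite{WBO}.
In \cite[Theorem 4]{AFNB}, purifiability is reduced to a finite system of quadratic equations
by bounding the dimension of the global past.
Our results show that such a bound cannot hold for ten parties (Remark \ref{rem-rank}).

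We compare purifiable processes with the factorizable channels of Anantharaman-Delaroche \cite{AD},
studied by Haagerup and Musat \cite{HM} and by Musat and R{\o}rdam \cite{MR1,MR2}.
Our first theorem identifies the channels factorizing through finite-dimensional algebras
with an affine section of the set of purifiable ten-party processes.

The main result says that membership in this set is undecidable, even when all dimensions are fixed.
The same holds for its closure and for the set of processes with purifications of arbitrary dimension.
For Bell correlations, undecidability theorems of this kind are due to Slofstra \cite{Slofstra} and to Fu, Miller and Slofstra \cite{FMS}.
In that setting the operators of different parties commute by definition.
A purification of a process provides nothing similar:
when the state of the global past is changed, the parties may signal to each other in a completely different way.
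So we need a pattern of signalling which persists on a sufficiently large invariant subspace.

We find such a pattern in a variant of the ten-dimensional cube tiling of Lagarias and Shor \cite{LS},
whose building blocks come from Corr\'adi and Szab\'o \cite{CS}.
The passage from tilings to classical processes is a form of the correspondence between process functions and
unambiguous product bases \cite{Dourdent}.
We also use the argument which produces a trace from a synchronous correlation \cite{PSSTW},
and an induction similar to the connectivity argument of Bestvina and Brady \cite{BB}.
The device of replacing a word in a group by a finite list of candidates of fixed size is taken from \cite{FMS}.

\section{Results}
Let $I_{1},\dots,I_{n}$ and $O_{1},\dots,O_{n}$ be finite-dimensional complex Hilbert spaces with fixed orthonormal bases
(the inputs and outputs of $n$ parties). Put $I=\bigotimes I_{j}$ and $O=\bigotimes O_{j}$.
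A {\it channel} is a completely positive trace preserving map.
A channel $W:B(O)\to B(I)$ is a {\it process} if
\begin{equation}\label{eq-process}
\Tr\big[(\Lambda_{1}\otimes\dots\otimes\Lambda_{n})\circ W\big]=1
\end{equation}
for all channels $\Lambda_{j}:B(I_{j})\to B(O_{j})$.
The left side is the trace of a linear transformation of the vector space $B(O)$.
Up to the convention on transposition, the Choi matrices of processes are the process matrices of \cite{OCB}.
A channel is {\it rational} if the entries of its Choi matrix belong to ${\mathbb Q}(i)$.

A {\it purification} of $W$ consists of Hilbert spaces $P,F$ (the global past and future),
a unitary operator $V:O\otimes P\to I\otimes F$ and a unit vector $p_{0}\in P$ such that
$$W_{p}(\rho)=\Tr_{F}\,V(\rho\otimes\pr{p})V^{*}$$
is a process for every unit vector $p\in P$, and $W_{p_{0}}=W$.
Denote by $\Pf$ the set of processes having a purification with $\dim P<\infty$.
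These are the {\it purifiable}, or {\it unitarily extendible}, processes; see \cite[Theorem 2 and Section 4]{AFNB}.
Denote by $\Pinf$ the set obtained when there is no restriction on $P$.

\begin{exmp}{\rm
Suppose that $s$ assigns a string of classical inputs to every string of classical outputs,
and that $s\circ(f_{1}\times\dots\times f_{n})$ has exactly one fixed point for any functions $f_{j}$
from the inputs to the outputs of the $j$-th party. Then
$$W(\rho)=\sum_{o}\langle o|\rho|o\rangle\,\pr{s(o)}$$
is a process \cite{BW}. If the input alphabets are made into abelian groups,
the operator $|o\rangle|p\rangle\mapsto|p+s(o)\rangle|o\rangle$ purifies it; cf.\ \cite{AGB}.
Our processes will be of this form, except that two parties receive additional quantum systems.
}\end{exmp}

Let $\tr$ be the normalized trace on the matrix algebra $M_{m}$.
By a {\it tracial algebra} we mean a von Neumann algebra with a faithful normal tracial state.
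A unital channel $\Phi$ on $M_{m}$ {\it factorizes} through a tracial algebra $(\cN,\tau)$
if there are unital $*$-homomorphisms $\alpha_{0},\alpha_{1}:M_{m}\to\cN$ such that
\begin{equation}\label{eq-factor}
\tr(\Phi(A)B)=\tau(\alpha_{0}(A)\alpha_{1}(B))
\end{equation}
for all $A,B\in M_{m}$. It is {\it factorizable} if this holds for some $\cN$.

\begin{exmp}{\rm
Convex combinations of automorphisms of $M_{m}$ factorize through finite-dimensional algebras.
For $m\ge 3$ there are unital channels which are not factorizable \cite{HM},
and for $m\ge 11$ there are factorizable channels which require an infinite-dimensional algebra \cite{MR1}.
}\end{exmp}

In both theorems we take $n=10$ and
\begin{equation}\label{eq-dim}
\dim O_{j}=2,\qquad(\dim I_{1},\dots,\dim I_{10})=(2,4,4m,4,4,4,4m,4,4,2).
\end{equation}

\begin{theorem}\label{theorem1}
For every natural $m$ there is an injective affine map $\Phi\mapsto W_{\Phi}$
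from the unital channels on $M_{m}$ to the processes with the dimensions \eqref{eq-dim} such that
\begin{enumerate}
\item[$\bullet$] $W_{\Phi}\in\Pinf$ if and only if $\Phi$ is factorizable,
\item[$\bullet$] $W_{\Phi}\in\Pf$ if and only if $\Phi$ factorizes through a finite-dimensional algebra.
\end{enumerate}
\end{theorem}

The map is given by the formula \eqref{eq-W} below and has rational coefficients.
From this statement we derive the main theorem.

\begin{theorem}\label{theorem2}
There is a natural $m_{0}$ such that for every fixed $m\ge m_{0}$ the following holds in the dimensions \eqref{eq-dim}:
\begin{enumerate}
\item[(1)] $\Pf$ is neither closed nor semialgebraic.
Its closure $\overline{\Pf}$ is contained in $\Pinf$, and $\overline{\Pf}\setminus\Pf$ contains a rational process.
\item[(2)] For each of the sets $\Pf$, $\overline{\Pf}$ and $\Pinf$,
no algorithm decides whether a given rational process belongs to it.
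\end{enumerate}
\end{theorem}

\begin{rem}{\rm
Adding parties with one-dimensional spaces, we get the same for every $n\ge 10$.
We do not know what happens for $3\le n\le 9$.
One can also arrange that $\dim I_{j}=\dim O_{j}$ by tensoring each $O_{j}$ with a space $O'_{j}$ which the process discards.
This does not affect membership in the three sets.
Indeed, the new factors can be sent to $F$.
Conversely, in a purification of any process on the enlarged spaces they can be regarded as a part of $P$,
since \eqref{eq-process} is linear in the state of $P\otimes\bigotimes O'_{j}$ and holds for product states.
}\end{rem}

\begin{rem}\label{rem-rank}{\rm
By the Tarski--Seidenberg theorem, the processes having a purification with $\dim P\le d$ form a semialgebraic set.
Hence the least possible $\dim P$ is unbounded on $\Pf$.
Theorem 4 of \cite{AFNB} states that $\dim P$ can be taken equal to the rank of the process matrix
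(that paper is written for two parties, and the multipartite case is regarded as analogous).
The argument uses the uniqueness of the purification of a positive matrix.
This controls the part of $F$ reached from $p_{0}$, but not the part reached from other vectors of $P$.
The resulting condition is sufficient for purifiability, but by Theorem \ref{theorem2} it is not necessary for ten parties.
}\end{rem}

\section{Preliminary}
\subsection{Boxes and tilings}
Let $L_{1},\dots,L_{n}$ be non-empty finite sets, whose elements are called {\it labels}.
A {\it point} is a tuple $f=(f_{1},\dots,f_{n})$ of functions $f_{j}:L_{j}\to\{0,1\}$.
A {\it letter} in the $j$-th coordinate is a pair $(l,o)\in L_{j}\times\{0,1\}$, and $f$ {\it satisfies} it if $f_{j}(l)=o$.
The letters $(l,0)$ and $(l,1)$ are {\it opposite}.
A word $D$ having one letter in each coordinate is identified with the set of points satisfying all its letters and is called a {\it box}.
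We write $l(D)$ for its string of labels and $o(D)\in\{0,1\}^{n}$ for its string of values.
If letters are prescribed only in some of the coordinates (possibly all), we speak of a {\it partial box}.

Two partial boxes are disjoint if and only if they have opposite letters in some coordinate.
Two boxes are {\it $j$-adjacent} if their letters are opposite in the $j$-th coordinate and in no other.
A {\it tiling} is a partition of the set of all points into boxes.
Looking at the points whose components are constant functions,
we see that $C\mapsto o(C)$ is a bijection of any tiling onto $\{0,1\}^{n}$.

\begin{lemma}\label{lemma-multi}
Let $\Theta$ be an $n$-linear map, and let $z_{j}(l,o)$ be vectors in the domain of its $j$-th argument such that
$z_{j}(l,0)+z_{j}(l,1)=e_{j}$ does not depend on $l\in L_{j}$.
If $C=C_{1}\dots C_{n}$ runs through a tiling, then
$$\sum_{C}\Theta(z_{1}(C_{1}),\dots,z_{n}(C_{n}))=\Theta(e_{1},\dots,e_{n}).$$
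\end{lemma}

\begin{proof}
As functions of $f_{j}$, the constant $1$ and the indicators of the letters $(l,0)$ are linearly independent.
So there is a linear map sending $1$ to $e_{j}$ and the indicator of every letter $(l,o)$ to $z_{j}(l,o)$.
Apply the tensor product of these maps, followed by $\Theta$, to the identity $\sum_{C}1_{C}=1$.
\end{proof}

A {\it fractional tiling} is a non-negative function $\mu$ on boxes such that $\sum_{D\ni f}\mu(D)=1$ for every point $f$.
A box $D$ is {\it positive} if $\mu(D)>0$ and {\it full} if $\mu(D)=1$.
A positive box which meets a full box coincides with it.

Suppose that some of the components $f_{j}$ are fixed.
For a word $D'$ in the remaining coordinates, add up $\mu(D)$ over the extensions $D$ of $D'$
whose additional letters are satisfied by the fixed components.
This gives a fractional tiling in the remaining coordinates, called a {\it section} of $\mu$.

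\subsection{The Lagarias--Shor blocks}
Let $\Omega$ be the set of points for $n=4$ and $L_{j}=\{0,1\}$.
We write the letter $(l,o)$ as the digit $l+2o$. So the label of a digit is its parity, and opposite digits differ by $2$.
Put
$$\cR=\{0211,\;1132,\;2303,\;3020\}$$
and let $\cS_{0}$ and $\cS_{1}$ be the upper and the lower row of the following table:
\begin{center}
{\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{cccccccccccc}
0213&0230&0012&1020&0000&2220&2301&2322&2100&0332&2112&3132\\
0303&3103&1323&1113&1130&1331&1011&2211&3231&3001&3022&3223
\end{tabular}}
\end{center}
These are the sets $S_{2},S_{0},S'_{0}$ of \cite[Table 2]{LS}.
Each of $\cS_{0}\cup\cR$ and $\cS_{1}\cup\cR$ consists of $16$ pairwise disjoint boxes, and hence is a tiling of $\Omega$ \cite[Section 2]{LS}.
Denote by $R$ the union of the boxes from $\cR$ and by $Z$ its complement.
Thus $\cS_{0}$ and $\cS_{1}$ are two partitions of $Z$.
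The table is arranged so that the following properties can be read off directly:
\begin{enumerate}
\item[(S1)] In each coordinate, the words of $\cR$ have four different letters.
For $k=2,3$, two words of $\cR$ with the same label in the $k$-th coordinate
are $k$-adjacent and have different labels in the coordinate $5-k$.
\item[(S2)] The two boxes in each column meet, and their labels differ in both the second and the third coordinate.
\item[(S3)] The lower box in each of the first eleven columns meets the upper box in the next column.
\end{enumerate}
Let $\chi(X)$ be the label of the second letter of a word $X$. It takes both values on each of $\cR,\cS_{0},\cS_{1}$.

\begin{lemma}\label{lemma-boxes}
Every partial box contained in $Z$ belongs to $\cS_{0}\cup\cS_{1}$, and every partial box contained in $R$ belongs to $\cR$.
For every $k$, each element of $\cS_{0}\cup\cS_{1}$ is $k$-adjacent to an element of $\cR$.
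\end{lemma}

\begin{proof}
A partial box lies in $Z$ if and only if it is opposite to each word of $\cR$ in some coordinate.
By (S1), every letter is opposite to the corresponding letter of exactly one word of $\cR$.
So all four letters are prescribed, and such boxes correspond to the bijections between the coordinates and $\cR$.
There are $24$ of them, and they are exhausted by $\cS_{0}\cup\cS_{1}$. This also gives the last statement.

Let $D$ be a box not in $\cR$.
If $D$ agrees with a word of $\cR$ in exactly $i$ coordinates, this word covers at most the fraction $2^{i-4}$ of $D$.
The four numbers $i$ are at most $3$, and their sum is $4$ by (S1). Hence $R$ covers at most $12/16$ of $D$.
Finally, a partial box which is not a box contains two boxes differing in only one letter, and they cannot both belong to $\cR$.
\end{proof}

We regard $\Omega\times\Omega$ as the set of points for $n=4$ with the labels $(c,l)\in\{0,1\}^{2}$,
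where $c$ indicates the factor.
For $X\subset\Omega$ put
$$X^{c}=\{(u^{0},u^{1})\in\Omega\times\Omega:\;u^{c}\in X\}.$$
By Lemma \ref{lemma-boxes}, the boxes of $\Omega\times\Omega$ contained in $Z^{c}$ are the sets $X^{c}$ with $X\in\cS_{0}\cup\cS_{1}$,
and those contained in $R^{c}$ are the sets $X^{c}$ with $X\in\cR$.

\begin{lemma}\label{lemma-flip}
Consider a fractional tiling of $\Omega\times\Omega$ in which every positive box meeting $Z^{c}$ is contained in $Z^{c}$.
If $X^{c}$ is full for one $X\in\cS_{\varepsilon}$, then it is full for all $X\in\cS_{\varepsilon}$.
\end{lemma}

\begin{proof}
If $X\in\cS_{0}$ meets $Y\in\cS_{1}$, then only $X^{c}$ and $Y^{c}$ can be positive among the boxes through a point of $X^{c}\cap Y^{c}$.
So $\mu(X^{c})+\mu(Y^{c})=1$. By (S2) and (S3), such pairs connect all $24$ boxes.
\end{proof}

\subsection{A rigid tiling in dimension ten}
Now let $n=10$, $L_{1}=L_{10}=\{0,1\}$ and $L_{j}=\{0,1\}^{2}$ for the remaining $j$.
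We write a point as $(g,u,v,h)$, where $u,v\in\Omega\times\Omega$ occupy the coordinates $2,\dots,5$ and $6,\dots,9$.
Accordingly, a box has a first letter, a {\it $u$-part}, a {\it $v$-part} and a last letter.
Put $\bar u(c)=1$ if $u^{c}\in R$ and $\bar u(c)=0$ if $u^{c}\in Z$, and define
$$\pi(g,u,v,h)=(g,\bar u,\bar v,h)\in\Omega.$$
In a box $D$ the components $u^{0},u^{1}$ vary independently.
By Lemma \ref{lemma-boxes}, $\bar u(c)$ can be constant on $D$ only if all four labels of the $u$-part belong to the factor $c$.
The same applies to $v$.
Therefore $\pi(D)$ is a partial box with the same first and last letters as $D$.

The elements of $\cS_{0}\cup\cR$ will be called {\it base words}.
For a base word $T=t_{1}t_{2}t_{3}t_{4}$ and $k=2,3$, let $c_{k}(T)$ be the label of $t_{k}$ and put
$$\cF_{k}(T)=\begin{cases}
\cR&\mbox{if }t_{k}\in\{2,3\},\\
\cS_{0}&\mbox{if }t_{k}\in\{0,1\}\mbox{ and }T\in\cS_{0},\\
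\cS_{1}&\mbox{if }t_{k}\in\{0,1\}\mbox{ and }T\in\cR.
\end{cases}$$
For $X\in\cF_{2}(T)$ and $Y\in\cF_{3}(T)$ denote by $[T;X,Y]$ the box with the first letter $t_{1}$,
the $u$-part $X^{c_{2}(T)}$, the $v$-part $Y^{c_{3}(T)}$ and the last letter $t_{4}$.
For a fixed $T$ these boxes partition $\pi^{-1}(T)$; we say that they lie {\it over} $T$.
Together they form a tiling $\cT$, whose elements will be called {\it tiles}.
This is the block substitution of \cite{LS}, except that we use disjoint sets of labels for $c=0$ and $c=1$.

For $C=[T;X,Y]$ put $x(C)=\chi(X)$ and $y(C)=\chi(Y)$.
The third and the seventh label of $C$ are $(c_{2}(T),x(C))$ and $(c_{3}(T),y(C))$.
All $16$ pairs of such labels occur, already among the tiles over $\cR$.

\begin{lemma}\label{lemma-connected}
For $j=3,7$, any two tiles with the same $j$-th label are joined by a sequence of tiles in which consecutive terms are $j$-adjacent.
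\end{lemma}

\begin{proof}
Let $j=3$ and let the label be $(c,x)$.
For a base word $T$ with $c_{2}(T)=c$ and $Y\in\cF_{3}(T)$, denote by $[T;Y]$ the set of tiles $[T;X,Y]$ with $\chi(X)=x$.
If $\cF_{2}(T)=\cR$, this set consists of two $3$-adjacent tiles by (S1).

Suppose that $T,T'$ are $2$-adjacent and $Y^{c_{3}(T)}$ meets $(Y')^{c_{3}(T')}$.
Exactly one of $\cF_{2}(T),\cF_{2}(T')$ is $\cR$, say the second.
By Lemma \ref{lemma-boxes}, every tile of $[T;Y]$ is $3$-adjacent to a tile of $[T';Y']$.
So the union of these two sets lies in one connected component.

The two words of $\cR$ with the second label $c$ are $2$-adjacent and have different third labels.
For them the above condition holds for all $Y,Y'$, and all the corresponding sets lie in one component.
Any other $T$ with $c_{2}(T)=c$ is $2$-adjacent to one of these two words, say $T'$.
Since the third letters of $T$ and $T'$ are not opposite, each $Y^{c_{3}(T)}$ meets $(Y')^{c_{3}(T')}$ for some $Y'\in\cF_{3}(T')$.
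This proves the claim for $j=3$.
For $j=7$ we exchange $u$ with $v$ and the second coordinate of base words with the third.
\end{proof}

The key property of $\cT$ is the following.

\begin{prop}\label{prop-rigid}
Let $x,y\in\{0,1\}$. Suppose that, for some fractional tiling, every tile $C$ with $x(C)=x$ or $y(C)=y$ is full.
Then all tiles are full.
\end{prop}

\begin{proof}
Let $C=[T;X,Y]$, where $T=t_{1}t_{2}t_{3}t_{4}$, $\chi(X)\ne x$ and $\chi(Y)\ne y$.
Put $c=c_{2}(T)$ and $c'=c_{3}(T)$.
It suffices to find a point of $C$ which belongs to no positive box other than $C$.
We begin with the following assertion.
\begin{enumerate}
\item[$(*)$] If $t_{2}\in\{0,1\}$, then there is $u_{*}\in X^{c}$ such that
every positive box containing a point of $C$ with $u=u_{*}$
has the same first letter, $v$-part and last letter as $C$.
\end{enumerate}

We have $X\in\cS_{\varepsilon}$ for some $\varepsilon$.
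By (S2), $X$ meets a box $X'\in\cS_{1-\varepsilon}$ with $\chi(X')=x$.
Choose $u_{*}^{c}\in X\cap X'$, and choose $u_{*}^{1-c}$ in a box of $\cR$ on which $\chi$ equals $x$.
Call a base word {\it special} if its second letter is $t_{2}$ and it belongs to the same one of the sets $\cS_{0},\cR$ as $T$.
If a tile $C'$ contains a point with $u=u_{*}$ and does not lie over a special word,
then $x(C')=x$ by the choice of $u_{*}$. So this tile is full.

Let $D$ be a positive box containing a point of $\pi^{-1}(T)$ with $u=u_{*}$.
We claim that $\pi(D)$ has the letters $t_{1},t_{3},t_{4}$ in the coordinates $1,3,4$.
If $D$ meets a full tile, then $D$ is a tile over $T$ and the claim is clear.
Otherwise, $\pi$ sends all points of $D$ with $u=u_{*}$ into special words.
Then the partial box $E$ which has the second letter $t_{2}$ and agrees with $\pi(D)$ in the other coordinates is covered by special words.
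In particular, it is contained in $Z$ or in $R$, and $E\in\cS_{0}\cup\cS_{1}\cup\cR$ by Lemma \ref{lemma-boxes}.
By (S2), an element of $\cS_{1}$ meets a base word whose second letter differs from its own.
Thus $E$ is a base word. It meets $T$, so $E=T$ and the claim follows.

Take $g,h$ satisfying $t_{1},t_{4}$ and consider the section at $(g,u_{*},h)$.
Let $\Sigma$ be the union of $(Y')^{c'}$ over $Y'\in\cF_{3}(T)$, so that $\Sigma$ is $R^{c'}$ or $Z^{c'}$.
By the claim, every positive box of the section which meets $\Sigma$ is contained in $\Sigma$.
If $\Sigma=R^{c'}$, the boxes contained in $\Sigma$ are pairwise disjoint, and $Y^{c'}$ is full in the section.
If $\Sigma=Z^{c'}$, we get the same from Lemma \ref{lemma-flip}, since the tiles $[T;X,Y']$ with $\chi(Y')=y$ are full.
This proves $(*)$.

Property (S2) concerns both middle coordinates.
So for $t_{3}\in\{0,1\}$ the same argument gives $v_{*}\in Y^{c'}$ such that
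every positive box containing a point of $C$ with $v=v_{*}$ has the same first letter, $u$-part and last letter as $C$.

{\it Case 1: $t_{2},t_{3}\in\{0,1\}$.}
Any point of $C$ with $u=u_{*}$ and $v=v_{*}$ is as required.

{\it Case 2: $t_{2}\in\{0,1\}$ and $t_{3}\in\{2,3\}$.}
There is a base word $T'$ which is $2$-adjacent to $T$ and satisfies $c_{3}(T')\ne c'$.
Namely, $T'=0211$ for $T=1020,3020$, and $T'=2303$ for $T=1132,3132$.
Take $Y'\in\cF_{3}(T')$ with $\chi(Y')=y$.
Choose $g,h$ satisfying the outer letters of both $T$ and $T'$, and choose $v\in Y^{c'}\cap(Y')^{1-c'}$.
All tiles $[T';X',Y']$ with $X'\in\cR$ are full.
Hence, in the section at $(g,v,h)$, the set $R^{c}$ is covered by full boxes,
and every positive box meeting $Z^{c}$ lies in $Z^{c}$.
The tiles $[T;X'',Y]$ with $\chi(X'')=x$ are also full.
By Lemma \ref{lemma-flip}, $X^{c}$ is full in this section.
Together with $(*)$, this shows that $(g,u_{*},v,h)$ is as required.

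{\it Case 3: $t_{2}\in\{2,3\}$ and $t_{3}\in\{0,1\}$.}
We repeat Case 2 with $u$ and $v$ exchanged.
A base word $3$-adjacent to $T$ with a different second label is $1132$ for $T=0211,0213$, and $3020$ for $T=2301,2303$.

{\it Case 4: $t_{2},t_{3}\in\{2,3\}$.}
Then $T$ is one of $0230,2220,2322,0332$, the upper words in the columns $2,6,8,10$.
All tiles over the other base words are now known to be full.
So, for a positive box $D$ meeting $C$, the partial box $\pi(D)$ is covered by these four words.
By Lemma \ref{lemma-boxes} it belongs to $\cS_{0}\cup\cS_{1}$.
By (S2) and (S3), every lower word meets an upper word from an odd column or from the last column.
Hence $\pi(D)\in\cS_{0}$, that is, $\pi(D)=T$.
The $u$-part and the $v$-part of $D$ lie in $R^{c}$ and $R^{c'}$, so $D$ is a tile. Therefore $D=C$.
\end{proof}

\subsection{Factorizable channels and Gram matrices}
By \cite[Theorem 2.2]{HM}, a unital channel $\Phi$ on $M_{m}$ is factorizable if and only if
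\begin{equation}\label{eq-HM}
\Phi(A)=({\rm id}\otimes\tau)\big(U^{*}(A\otimes 1)U\big)
\end{equation}
for a tracial algebra $(\cN_{0},\tau)$ and a unitary $U\in M_{m}\otimes\cN_{0}$.
The algebras in \eqref{eq-factor} and \eqref{eq-HM} are related by $\cN\cong M_{m}\otimes\cN_{0}$,
so one of them is finite-dimensional if and only if the other is (see also \cite{MR2}).

Let $\cB$ be the ball of radius $\varrho\ge 1$ about $1$ in a finitely generated free group ${\mathbb F}$.
A matrix $G=(G_{bb'})_{b,b'\in\cB}$ is {\it realized} in a tracial algebra $(\cN_{0},\tau)$
if there is a homomorphism $b\mapsto U_{b}$ of ${\mathbb F}$ to the unitary group of $\cN_{0}$ with $G_{bb'}=\tau(U_{b}^{*}U_{b'})$.

\begin{lemma}\label{lemma-gram}
For every $m>2|\cB|^{2}$ there is an explicit linear map $G\mapsto\Phi_{G}$, with rational coefficients,
to the linear transformations of $M_{m}$ which has the following property.
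The matrix $G$ is realized in some tracial algebra if and only if $\Phi_{G}$ is a factorizable channel,
and $G$ is realized in a finite-dimensional algebra if and only if
$\Phi_{G}$ is a channel factorizing through a finite-dimensional algebra.
\end{lemma}

\begin{proof}
Form a block diagonal $m\times m$ matrix over the group algebra of ${\mathbb F}$ which has the block
$$\frac{1}{5}\begin{pmatrix}3&4b'\\4b&-3bb'\end{pmatrix}$$
for every pair with $b,b',bb'\in\cB$, and whose remaining diagonal entries are $1$. There is at least one such entry.
Write this matrix as $\sum_{b\in\cB}J_{b}\otimes b$ with rational $J_{b}\in M_{m}$ and put
$$\Phi_{G}(A)=\sum_{b,b'\in\cB}G_{bb'}J_{b}^{*}AJ_{b'}.$$
If $G$ is realized in $\cN_{0}$, then $U=\sum J_{b}\otimes U_{b}$ is unitary and \eqref{eq-HM} holds for $\Phi_{G}$.

Conversely, suppose that \eqref{eq-HM} holds for $\Phi_{G}$ and some unitary $U=(U_{ij})$. Evaluating at matrix units, we get
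$$\tau(U_{ij}^{*}U_{kl})=\sum_{b,b'}G_{bb'}(J_{b})_{ij}(J_{b'})_{kl}.$$
Since $\tau$ is faithful, every linear relation between the entries of $\sum J_{b}\otimes b$ holds between the entries of $U$.
A non-zero multiple of each $b\in\cB$ occurs as an entry.
Hence $U=\sum J_{b}\otimes U_{b}$ for some $U_{b}\in\cN_{0}$ with $\tau(U_{b}^{*}U_{b'})=G_{bb'}$.
A block of size one shows that $U_{1}$ is unitary. Multiplying $U$ on the left by $1\otimes U_{1}^{*}$, we may assume that $U_{1}=1$.
The first column of the block for $(b,1)$ gives $U_{b}^{*}U_{b}=1$, so $U_{b}$ is unitary.
The orthogonality of the two columns of a block gives $U_{bb'}=U_{b}U_{b'}$ whenever $b,b',bb'\in\cB$.
As $\cB$ is a ball, $b\mapsto U_{b}$ is the restriction of a homomorphism.
\end{proof}

\section{Proof of Theorems 1 and 2}
We use the label sets $L_{j}$ of the tiling $\cT$. Let $O_{j}={\mathbb C}^{2}$,
let $I_{j}={\mathbb C}^{L_{j}}\otimes{\mathbb C}^{m}$ for $j=3,7$, and let $I_{j}={\mathbb C}^{L_{j}}$ otherwise.
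Thus $I={\mathbb C}^{L}\otimes{\mathbb C}^{m}\otimes{\mathbb C}^{m}$, where $L=L_{1}\times\dots\times L_{10}$.
For a unital channel $\Phi$ define $\omega_{xy}\in M_{m}\otimes M_{m}$ by
$$\Tr\,\omega_{xy}(A\otimes B^{t})=\begin{cases}
\tr(AB)&\mbox{if }x=y,\\
\tr(\Phi(A)B)&\mbox{if }(x,y)=(0,1),\\
\tr(A\Phi(B))&\mbox{if }(x,y)=(1,0),
\end{cases}$$
where $B^{t}$ is the transpose of $B$.
Then $\omega_{00}=\omega_{11}$ is the maximally entangled state, and the other two are obtained from it by applying a unital channel to one factor.
So all $\omega_{xy}$ are density matrices with maximally mixed marginals. Put
\begin{equation}\label{eq-W}
W_{\Phi}(\rho)=\sum_{C\in\cT}\langle o(C)|\rho|o(C)\rangle\;\pr{l(C)}\otimes\omega_{x(C)y(C)}.
\end{equation}
This is a channel, and the map $\Phi\mapsto W_{\Phi}$ is affine and injective.

\begin{lemma}\label{lemma-complete}
$W_{\Phi}$ is a process.
If $\Phi$ factorizes through $\cN$, then $W_{\Phi}$ has a purification with $P={\mathbb C}^{L}\otimes L^{2}(\cN,\tau)$.
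\end{lemma}

\begin{proof}
For a channel of the form $\rho\mapsto\sum_{C}\langle o(C)|\rho|o(C)\rangle\,\sigma_{C}$, the left side of \eqref{eq-process} equals
\begin{equation}\label{eq-sum}
\sum_{C\in\cT}\Tr(\sigma_{C}N_{o(C)}),\qquad N_{o}=N^{1}_{o_{1}}\otimes\dots\otimes N^{10}_{o_{10}},
\end{equation}
where $N^{j}_{b}=\Lambda_{j}^{*}(\pr{b})$, so that $N^{j}_{0}+N^{j}_{1}=1$.

For $j\ne3,7$ let $z_{j}(l,b)$ be the number $\langle l|N^{j}_{b}|l\rangle$.
For $j=3,7$ and $l=(c,x)$ the same expression is a matrix $A\in M_{m}$.
In this case let $z_{j}(l,b)=(\tr A,A_{0},A_{1})$, where $A_{x}=A-\tr(A)1$ and $A_{1-x}=0$.
The sums $z_{j}(l,0)+z_{j}(l,1)$ are $1$ and $(1,0,0)$, respectively.
Let $\Theta$ be the product of the eight scalar arguments and the bilinear form
$$\big((a,A_{0},A_{1}),(a',A'_{0},A'_{1})\big)\mapsto aa'+\sum_{x,y}\Tr\,\omega_{xy}(A_{x}\otimes A'_{y}).$$
Since the marginals of $\omega_{xy}$ are maximally mixed, \eqref{eq-sum} for $W_{\Phi}$ is the sum in Lemma \ref{lemma-multi}.
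It is equal to $1$, and $W_{\Phi}$ is a process.

Suppose that \eqref{eq-factor} holds. Then $\Tr\,\omega_{xy}(A\otimes B^{t})=\tau(\alpha_{x}(A)\alpha_{y}(B))$ for all $x,y$.
Let $A\otimes B$ act on $L^{2}(\cN,\tau)$ by $\xi\mapsto\alpha_{x}(A)\xi\alpha_{y}(B^{t})$.
This is a unital $*$-representation of $M_{m}\otimes M_{m}$.
So it has the form $V_{xy}^{*}(A\otimes B\otimes1)V_{xy}$ for a unitary
$$V_{xy}:L^{2}(\cN,\tau)\to{\mathbb C}^{m}\otimes{\mathbb C}^{m}\otimes F_{0}.$$
Comparing dimensions, we can take the same $F_{0}$ for all $x,y$.
Regard $L$ as a group under bitwise addition.
Let $V_{C}:P\to I\otimes F_{0}$ be the tensor product of the translation by $l(C)$ and $V_{x(C)y(C)}$.
With $F=F_{0}\otimes O$, the formula
$$V(|o(C)\rangle\otimes p)=V_{C}\,p\otimes|o(C)\rangle$$
defines a unitary operator. Each $W_{p}$ has the form considered above, with $\sigma_{C}=\Tr_{F_{0}}V_{C}\pr{p}V_{C}^{*}$.
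For $p_{0}=|0\rangle\otimes 1$ we get $W_{\Phi}$.

By construction, if $l(C)=(l_{1},\dots,l_{10})$, then
$$V_{C}^{*}(N^{1}\otimes\dots\otimes N^{10}\otimes1)V_{C}=\phi_{1,l_{1}}(N^{1})\cdots\phi_{10,l_{10}}(N^{10}),$$
where the unital homomorphism $\phi_{j,l}:B(I_{j})\to B(P)$ depends only on $j$ and $l$.
Here we use that $x(C)$ is a part of $l_{3}$ and $y(C)$ is a part of $l_{7}$.
Lemma \ref{lemma-multi}, applied to the product of operators, gives $\sum_{C}V_{C}^{*}(N_{o(C)}\otimes1)V_{C}=1$.
Hence every $W_{p}$ is a process.
\end{proof}

Until the end of the proof of Theorem \ref{theorem1}, we fix an arbitrary purification $(V,p_{0})$ of $W_{\Phi}$.
Put $H=O\otimes P$ and $\psi=|0\dots0\rangle\otimes p_{0}$.
Let $\sigma$ be the bit flip on ${\mathbb C}^{2}$, and let $\sigma^{o}=\bigotimes_{j}\sigma^{o_{j}}$ for $o\in\{0,1\}^{10}$.
Since $V$ is unitary, the formula
$$\theta_{o}(N)=(\sigma^{o}\otimes1)V^{*}(N\otimes1)V(\sigma^{o}\otimes1)$$
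defines a unital $*$-homomorphism $B(I)\to B(H)$. For every box $D$, not necessarily a tile, put
$$a_{D}(A)=\theta_{o(D)}(\pr{l(D)}\otimes A\otimes1),\qquad b_{D}(B)=\theta_{o(D)}(\pr{l(D)}\otimes1\otimes B^{t}).$$
Then $a_{D}$ is a $*$-homomorphism and $b_{D}$ is a $*$-antihomomorphism of $M_{m}$.
Their images commute and have the common unit $E_{D}=a_{D}(1)=b_{D}(1)$, which is a projection. Let
$$K=\{\xi\in H:\;E_{C}\xi=\xi\mbox{ for all }C\in\cT\}.$$
For a tile $C$, the equality $W_{p_{0}}=W_{\Phi}$ gives
\begin{equation}\label{eq-state}
\langle\psi|a_{C}(A)b_{C}(B)|\psi\rangle=\Tr\,\omega_{x(C)y(C)}(A\otimes B^{t}).
\end{equation}
In particular, $\psi\in K$. Since $A\otimes1-1\otimes A^{t}$ annihilates the maximally entangled vector, we also have
\begin{equation}\label{eq-sync}
a_{C}(A)\psi=b_{C}(A)\psi\quad\mbox{if }\;x(C)=y(C).
\end{equation}

\begin{lemma}\label{lemma-relations}
These operators have the following properties:
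\begin{enumerate}
\item[(A)] $\sum_{D\ni f}E_{D}=1$ for every point $f$.
\item[(B)] If $\xi\in K$ and $C$ is a tile, then $a_{C}(A)\xi$ depends on $C$ only through its third label,
and $b_{C}(B)\xi$ only through its seventh label.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq-basic}
\sum_{o\in\{0,1\}^{10}}\theta_{o}(N^{1}_{o_{1}}\otimes\dots\otimes N^{10}_{o_{10}})=1
\end{equation}
whenever $N^{j}_{0}+N^{j}_{1}=1$ for all $j$.
Suppose that all $N^{j}_{b}$ are positive. Take unit vectors $r_{j}\in O_{j}$ and $p\in P$, and put
$$\Lambda_{j}(\rho)=\sum_{b=0,1}\Tr(\rho N^{j}_{b})\,\sigma^{b}\pr{r_{j}}\sigma^{b}.$$
The condition \eqref{eq-process} for $W_{p}$ says that the left side of \eqref{eq-basic}
has expectation $1$ at $r_{1}\otimes\dots\otimes r_{10}\otimes p$.
Polarization in each tensor factor gives \eqref{eq-basic}.
The left side is affine in each $N^{j}_{0}$, so the assumption of positivity can be dropped.

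(A). Take $N^{j}_{b}$ to be the projection corresponding to the labels $l$ with $f_{j}(l)=b$.

(B). By Lemma \ref{lemma-connected}, for the first claim it suffices to compare $3$-adjacent tiles $C_{0}$ and $C_{1}$.
Let their third letters be $(l,0)$ and $(l,1)$.
Choose a point $f$ satisfying all the other letters of both tiles, and take $N^{j}_{b}$ as in (A).
Adding $\pr{l}\otimes A$ to $N^{3}_{0}$ and subtracting it from $N^{3}_{1}$ does not change \eqref{eq-basic}. Therefore
$$\sum_{D\in{\mathcal D}_{0}}a_{D}(A)=\sum_{D\in{\mathcal D}_{1}}a_{D}(A),$$
where ${\mathcal D}_{b}$ consists of the boxes with the third letter $(l,b)$ whose other letters are satisfied by $f$.
The boxes of ${\mathcal D}_{b}$ have a common point, so their projections are mutually orthogonal by (A).
One of these boxes is $C_{b}$, and $E_{C_{b}}\xi=\xi$.
Applying both sides to $\xi$, we obtain $a_{C_{0}}(A)\xi=a_{C_{1}}(A)\xi$.
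The proof for the seventh coordinate is the same.
\end{proof}

\begin{lemma}\label{lemma-glue}
Let $x,y\in\{0,1\}$, $A,B\in M_{m}$ and $\xi,\xi'\in K$.
Suppose that $a_{C}(A)\xi=b_{C}(B)\xi'$ for every tile $C$ with $x(C)=x$ and $y(C)=y$.
Then there is $\eta\in K$ which equals $a_{C}(A)\xi$ for every tile with $x(C)=x$,
and equals $b_{C}(B)\xi'$ for every tile with $y(C)=y$.
\end{lemma}

\begin{proof}
For any $c,c'$ there is a tile with the third label $(c,x)$ and the seventh label $(c',y)$.
By Lemma \ref{lemma-relations}(B), all the vectors in question are therefore equal to one vector $\eta$.
We have $E_{C}\eta=\eta$ whenever $x(C)=x$ or $y(C)=y$.
If $\eta\ne0$, then
$$\mu(D)=\|E_{D}\eta\|^{2}/\|\eta\|^{2}$$
is a fractional tiling by Lemma \ref{lemma-relations}(A).
Proposition \ref{prop-rigid} shows that all tiles are full, that is, $\eta\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
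In view of Lemma \ref{lemma-complete}, it remains to obtain a factorization of $\Phi$ from the given purification.
Consider finite sequences ${\bf s}$ of pairs from $\{0,1\}\times M_{m}$.
We construct vectors $\eta({\bf s})\in K$ such that $\eta(\emptyset)=\psi$ and, for every tile $C$,
\begin{equation}\label{eq-words}
\begin{aligned}
a_{C}(A)\eta({\bf s})&=\eta\big((x,A)\,{\bf s}\big)&&\mbox{if }\;x(C)=x,\\
b_{C}(B)\eta({\bf s})&=\eta\big({\bf s}\,(y,B)\big)&&\mbox{if }\;y(C)=y.
\end{aligned}
\end{equation}
For sequences of length one we use \eqref{eq-sync} and Lemma \ref{lemma-glue} with $\xi=\xi'=\psi$.
A longer sequence has the form $(x,A)\,{\bf s}\,(y,B)$.
By induction on the length, the vectors $\xi=\eta({\bf s}\,(y,B))$ and $\xi'=\eta((x,A)\,{\bf s})$ belong to $K$, and
$$a_{C}(A)\xi=a_{C}(A)b_{C}(B)\eta({\bf s})=b_{C}(B)\xi'$$
whenever $x(C)=x$ and $y(C)=y$. Lemma \ref{lemma-glue} provides the required vector.

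Let $H_{0}\subset K$ be the closed span of all $\eta({\bf s})$.
By \eqref{eq-words}, it is invariant under $a_{C}(A)$ and $b_{C}(B)$ for every tile $C$,
and the restrictions depend on $C$ only through $x(C)$ and $y(C)$, respectively.
Denote them by $\alpha_{x}(A)$ and $\beta_{y}(B)$.
The maps $\alpha_{x}$ are unital $*$-homomorphisms, since $H_{0}\subset K$.
Again by \eqref{eq-words}, every $\alpha_{x}(A)$ commutes with every $\beta_{y}(B)$,
and $\psi$ is cyclic for each of the two families.

Let $\cN$ be the von Neumann algebra on $H_{0}$ generated by the images of $\alpha_{0}$ and $\alpha_{1}$,
and let $\tau$ be the vector state of $\psi$ on $\cN$.
This state is faithful, because $\psi$ is cyclic for the commutant.
We have $\alpha_{x}(A)\psi=\beta_{x}(A)\psi$, and the same holds for the adjoints.
So, for $S\in\cN$,
$$\tau(S\alpha_{x}(A))=\langle\psi|S\beta_{x}(A)|\psi\rangle=\langle\psi|\beta_{x}(A)S|\psi\rangle=\tau(\alpha_{x}(A)S).$$
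Hence $\tau$ is a trace. Applying \eqref{eq-state} to a tile with $x(C)=0$ and $y(C)=1$, we get
$$\tau(\alpha_{0}(A)\alpha_{1}(B))=\langle\psi|\alpha_{0}(A)\beta_{1}(B)|\psi\rangle=\tr(\Phi(A)B).$$
Thus $\Phi$ factorizes through $\cN$. If $P$ is finite-dimensional, then so is $\cN$.
\end{proof}

We turn to Theorem \ref{theorem2}. Lemma \ref{lemma-gram} will be applied to three fixed balls,
and $m_{0}$ is chosen large enough for all of them. If $\Phi_{G}$ is a unital channel, we write $W[G]$ for $W_{\Phi_{G}}$.

\begin{proof}[Proof of Theorem \ref{theorem2}(1)]
Suppose that processes from $\Pinf$ converge to $W$, and take the Hilbert space ultraproduct of their purifications.
As $I$ and $O$ are finite-dimensional, we get a unitary $O\otimes P\to I\otimes F$.
Every $W_{p}$ is a limit of processes, hence a process, and one of them is $W$.
So $\Pinf$ is closed and contains $\overline{\Pf}$.

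Let $\cB$ be the ball of radius $2$ in the free group on $s,t$.
For $|\lambda|=1$ consider the twisted group von Neumann algebra of ${\mathbb Z}^{2}$,
generated by unitaries with $st=\lambda ts$ and $\tau(s^{a}t^{b})=0$ for $(a,b)\ne(0,0)$.
It realizes a matrix $G^{\lambda}$, each entry of which is zero or a fixed power of $\lambda$.
If $\lambda$ is a root of unity, then $G^{\lambda}$ is also realized by clock and shift matrices
tensored with the generators of the regular representation of $({\mathbb Z}/5{\mathbb Z})^{2}$.
Conversely, $G^{\lambda}$ determines the $L^{2}$-norm of $st-\lambda ts$, so every realization satisfies $st=\lambda ts$.
In finite dimension, determinants show that $\lambda$ is a root of unity.

By Theorem \ref{theorem1} and Lemma \ref{lemma-gram}, $W[G^{\lambda}]\in\Pf$ if and only if $\lambda$ is a root of unity.
The process $W[G^{\lambda}]$ is a polynomial in $\lambda$ and $\bar\lambda$,
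and the roots of unity form a countable dense subset of the circle.
Hence $\Pf$ is neither closed nor semialgebraic.
The number $\lambda=(3+4i)/5$ is not an algebraic integer, and it gives a rational process in $\overline{\Pf}\setminus\Pf$.
\end{proof}

\begin{lemma}\label{lemma-encode}
Let $\Gamma$ be a finitely presented group. There are a ball $\cB$ in a free group and an algorithm which assigns
to every word $w$ in the generators of $\Gamma$ a finite list ${\mathcal G}(w)$ of $\cB\times\cB$ matrices over ${\mathbb Q}(i)$
such that:
\begin{enumerate}
\item[(A)] if some $G\in{\mathcal G}(w)$ is realized in $\cN_{0}$,
then there is a homomorphism of $\Gamma$ to the unitary group of $\cN_{0}$ which is non-trivial on $w$;
\item[(B)] if $w\ne1$ in a quotient $Q$ of $\Gamma$,
then some $G\in{\mathcal G}(w)$ is realized in a matrix algebra over the group von Neumann algebra of $Q$.
\end{enumerate}
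\end{lemma}

\begin{proof}
We may assume that the generating set $g_{1},\dots,g_{r}$ is closed under inversion in $\Gamma$, and that
$w=g_{a_{k}}\cdots g_{a_{1}}$ with $k\ge1$.
Put $a_{k+1}=0$ and extend the sequence $(a_{i})$ with period $k+1$. Let
$$\nu=3(r+1),\qquad\vartheta_{i}=3\sum_{l\ge1}a_{i+l}\,\nu^{-l}\quad(i\ge0).$$
The numbers $\vartheta_{i}$ are rational, $0\le\vartheta_{i}<1$, and $\nu\vartheta_{i}=3a_{i+1}+\vartheta_{i+1}$.

Consider the free group on $g_{1},\dots,g_{r},s,q,z,\kappa,\kappa_{0},\dots,\kappa_{r}$. In its group algebra put
$$e=\tfrac12(1+\kappa),\qquad e_{a}=\tfrac12(1+\kappa_{a}),\qquad d=\tfrac12(q+q^{-1}).$$
We impose the defining relations of $\Gamma$ and the following conditions:
\begin{enumerate}
\item[(R1)] $\kappa^{2}=\kappa_{a}^{2}=1$ and $e_{a}d=de_{a}$ for $0\le a\le r$, and $e_{0}+\dots+e_{r}=1$;
\item[(R2)] $s^{-1}ds=\nu d-3\sum_{a}ae_{a}$ and $de=\vartheta_{0}e$;
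\item[(R3)] $g_{a}s=sg_{a}$ and $zse_{a}=g_{a}sze_{a}$ for $1\le a\le r$, and $ze=e$;
\item[(R4)] $\tau(e)=\tau(e_{0})=1/(k+1)$ and $\tau(ze_{0})=0$.
\end{enumerate}
The word $w$ enters only through the numbers $\vartheta_{0}$ and $k$.
So all group elements involved lie in a ball $\cB$ whose radius $\varrho$ does not depend on $w$.
In a tracial algebra, a relation $S=0$ is equivalent to $\tau(S^{*}S)=0$.
Hence, for a realization of $G$, our conditions amount to a finite system of linear equations on $G$ with rational coefficients.

Suppose that unitaries in a tracial algebra satisfy the conditions.
Then $e$ is a projection, the $e_{a}$ are mutually orthogonal projections, and $\|d\|\le1$.
Put $\xi_{i}=s^{i}e$. We have $d\xi_{0}=\vartheta_{0}\xi_{0}$. If $d\xi_{i}=\vartheta_{i}\xi_{i}$, then
$$s^{-1}ds\,e_{a}\xi_{i}=\big(3(a_{i+1}-a)+\vartheta_{i+1}\big)e_{a}\xi_{i}.$$
For $a\ne a_{i+1}$ the coefficient has modulus greater than $1$, and so $e_{a}\xi_{i}=0$.
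Thus $e_{a_{i+1}}\xi_{i}=\xi_{i}$ and $d\xi_{i+1}=\vartheta_{i+1}\xi_{i+1}$; by induction this holds for all $i$.
Now (R3) gives $z\xi_{i}=g_{a_{i}}\cdots g_{a_{1}}\xi_{i}$ for $i\le k$.
Also $e_{0}\xi_{k}=\xi_{k}$, that is, $s^{k}es^{-k}\le e_{0}$. These projections have the same trace and therefore coincide.
Consequently $ze_{0}=we_{0}$. By (R4), $\tau(we_{0})\ne\tau(e_{0})$, and $w\ne1$ in this representation.

Next we construct solutions. By Lagrange's theorem, we can compute rational numbers $c_{il}$ with
$1-\vartheta_{i}^{2}=c_{i1}^{2}+\dots+c_{i4}^{2}$.
Let $\gamma_{1},\dots,\gamma_{4}\in M_{4}$ be anticommuting self-adjoint unitaries with Gaussian integer entries (the Dirac matrices).
Then
$$q_{i}=\vartheta_{i}1+\sqrt{-1}\,\sum_{l}c_{il}\gamma_{l}$$
is a unitary with $q_{i}+q_{i}^{*}=2\vartheta_{i}1$.
Let $\delta$ be a common denominator of the entries of $q_{0},\dots,q_{k}$.

Suppose that $w\ne1$ in $Q$, and let $\cN(Q)$ be the group von Neumann algebra with its canonical trace.
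In $M_{k+1}\otimes M_{4}\otimes\cN(Q)$, let the $g_{a}$ act in the last factor,
and let $s$ be the cyclic shift $|i\rangle\mapsto|i+1\rangle$ of the basis $|0\rangle,\dots,|k\rangle$ in the first factor.
Omitting identity factors, put
$$e=\pr{0},\qquad e_{a}=\sum_{i:\,a_{i+1}=a}\pr{i},$$
$$q=\sum_{i}\pr{i}\otimes q_{i},\qquad z=\sum_{i}\pr{i}\otimes g_{a_{i}}\cdots g_{a_{1}},$$
where $0\le i\le k$. Then $d=\sum_{i}\vartheta_{i}\pr{i}$, $e_{0}=\pr{k}$ and $ze_{0}=\pr{k}\otimes w$, and all the conditions hold.
The entries of the corresponding matrix $G$ have modulus at most $1$.
They become Gaussian integers after multiplication by $4(k+1)\delta^{2\varrho}$, a number which does not depend on $Q$.

Let ${\mathcal G}(w)$ be the list of all matrices with such entries which satisfy our linear equations.
It is finite and computable, and (A) and (B) have been verified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}(2)]
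Given $\Gamma$ and $w$, compute the rational processes $W[G]$ for those $G\in{\mathcal G}(w)$ for which $\Phi_{G}$ is a unital channel.
The latter property is decidable, and it holds whenever $G$ has a realization.
Denote the resulting finite list by ${\mathcal W}(w)$.

By Slobodskoi's theorem (\cite{Slobodskoi}, see \cite[Theorem 2.1]{BridsonWilton}),
there is a finitely presented group $\Gamma$ for which
the set of words non-trivial in some finite quotient is not recursive.
Finitely generated linear groups are residually finite by Malcev's theorem.
So Lemmas \ref{lemma-gram} and \ref{lemma-encode} and Theorem \ref{theorem1} show that
$w$ belongs to this set if and only if ${\mathcal W}(w)$ meets $\Pf$.
Hence membership in $\Pf$ is undecidable.

By Kharlampovich's theorem \cite{Kharlampovich}, there is a finitely presented solvable group $\Gamma$ with unsolvable word problem
(such groups are used for Bell correlations in \cite{Slofstra,FMS}).
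If $w=1$ in $\Gamma$, then ${\mathcal W}(w)$ does not meet $\Pinf$.
If $w\ne1$, some $G\in{\mathcal G}(w)$ is realized in a matrix algebra $\cN_{0}$ over $\cN(\Gamma)$.
Since $\Gamma$ is amenable, $\cN_{0}$ is generated by an increasing sequence of finite-dimensional subalgebras \cite{Connes}.
By Kaplansky's density theorem, the unitary in \eqref{eq-HM} is a strong limit of unitary matrices over these subalgebras.
So $\Phi_{G}$ is a limit of channels which factorize through finite-dimensional algebras,
and ${\mathcal W}(w)$ meets $\overline{\Pf}$.
Therefore, a membership algorithm for any set between $\overline{\Pf}$ and $\Pinf$ would solve the word problem in $\Gamma$.
By part (1), this applies to both $\overline{\Pf}$ and $\Pinf$.
\end{proof}

\end{document}
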